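\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{latexsym,amsfonts,amsmath,amssymb}
\newcommand{\Chi}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\title{On a short proof of the characterization of approachable sets of probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perchet and Quincampoix characterized the approachable sets, convex or not, of the {\em purely informative game}, whose outcomes are probability measures. We give a simpler proof, based on a stability property that involves only convex combinations. A closed set is approachable if and only if it contains a stable set, and each implication takes one paragraph. The convex characterization follows at once, without optimal transport.

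We then show that the stable sets are exactly the $\widetilde{B}$-sets, which gives the general characterization without Zorn's lemma, Brenier's theorem or regularized strategies. The results on displacement approachability follow from the same criterion.
\end{abstract}

{\bf \large Introduction} $\;$
Blackwell~\cite{Blackwell} asked toward which subsets of $\R^k$ a player can drive the average payoff of a repeated game. He answered the question for convex sets and gave a sufficient condition in general: being a $B$-set. Hou~\cite{Hou} and Spinat~\cite{Spinat} showed that every approachable set contains a $B$-set.

When the player only receives signals, approachable convex sets were described by Perchet~\cite{Perchet}; see Mannor, Perchet and Stoltz~\cite{MPS} for efficient strategies. To reach arbitrary sets, Perchet and Quincampoix~\cite{PQ} lifted the problem to a game with full monitoring and measure-valued outcomes, and rebuilt Blackwell's theory in the Wasserstein space. Their characterizations in this lifted game are our subject. Their reduction from games with signals (\cite[Proposition~1]{PQ}) is a separate statement, which we neither use nor reprove. Numbers in \cite{PQ} refer to the arXiv version.

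\subsection*{Purely informative game}

Let $X$ and $\Chi$ be nonempty compact convex subsets of Euclidean spaces, and let $Z=X\times\Chi$. We write $\Delta(\cdot)$ for the set of Borel probability measures, with its weak-$\star$ topology, which is compact and metrizable.

The game $\widetilde{\Gamma}$ is deterministic. At each stage $n\geq1$, knowing all earlier moves, Players~1 and~2 simultaneously select $\bx_n\in\Delta(X)$ and $\bxi_n\in\Delta(\Chi)$. The average outcome is
\[\overline{\theta}_n=\frac1n\sum_{m=1}^n\bx_m\otimes\bxi_m\in\Delta(Z).\]
Let $W_2$ be the quadratic Wasserstein distance. A closed set $\widetilde{E}\subset\Delta(Z)$ is {\em approachable} when, for each $\varepsilon>0$, Player~1 has a strategy and an integer $N$ that guarantee $W_2(\overline{\theta}_n,\widetilde{E})\leq\varepsilon$ for all $n\geq N$, whatever Player~2 does.

\subsection*{Organization and main results}

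We prove the two characterizations of \cite{PQ}:
\begin{itemize}
\item[--] a closed convex set is approachable if and only if, for every $\bxi$, it contains some $\bx\otimes\bxi$ (Theorem~\ref{convex}, which is \cite[Theorem~3]{PQ});
\item[--] a closed set is approachable if and only if it contains a $\widetilde{B}$-set (Theorem~\ref{general}, which is \cite[Proposition~2]{PQ}).
\end{itemize}

In \cite{PQ} the first is deduced from the second. Sufficiency is obtained there by running Blackwell's strategy on regularized outcomes, with errors controlled by Brenier's theorem and a modulus of continuity of the potentials. For necessity, the proofs we know, even in $\R^k$, delete bad points from the target. They then conclude either by Zorn's lemma~\cite{Spinat,Survey,PQ} or by an infinite iteration~\cite{Telgarsky}.

Here the analysis of $\widetilde{\Gamma}$ is contained in Proposition~\ref{key} of Section~\ref{secstable}, which uses no projection and no normal. Sufficiency is the expansion of one square. For necessity nothing is deleted: the required subset is the limit set of the averages that Player~1's strategies can produce. Theorem~\ref{convex} is an immediate consequence (Section~\ref{secconvex}). Potentials are needed only because $\widetilde{B}$-sets are defined through them, and they appear in a static comparison of two definitions (Section~\ref{secB}). Section~\ref{secdisp} recovers the two remaining theorems of \cite{PQ}.

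Several ideas are borrowed. Stability is the $u$-stability of Krasovskii and Subbotin~\cite{KS}, written for the dynamics of averages. In $\R^k$, As Soulaimani, Quincampoix and Sorin~\cite{AQS} identified $B$-sets with the closely related discriminating domains. Our strategy is the response-based strategy of Bernstein and Shimkin~\cite{BS}, designed for convex subsets of $\R^k$; we observe that it only needs stability, and it then becomes a discrete control with a guide as in~\cite{KS}. Letting Player~2 repeat one action is the idea behind Spinat's secondary points, and taking upper limits of sets is classical in viability theory~\cite{Aubin}.

\section{Preliminaries on distances and potentials}

We use the following case of the minimax theorem~\cite{Sion}. Let $A$ and $B$ be nonempty compact convex subsets of topological vector spaces, and let $u:A\times B\to\R$ be continuous and affine in each variable. Then there exist $a^\circ\in A$ and $b^\circ\in B$ such that
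\begin{equation}\label{minimax}
u(a^\circ,b)\leq u(a,b^\circ),\qquad\forall a\in A,\ \forall b\in B.
\end{equation}
In particular, if for each $b$ some $a$ satisfies $u(a,b)\leq0$, then $u(a^\circ,b)\leq0$ for all $b$.

The Euclidean norm and product are written $|z|$ and $z\cdot z'$. By definition, $W_2^2(\mu,\nu)$ is the minimum of $\int|z-z'|^2\dd\gamma$ over the $\gamma\in\Delta(Z\times Z)$ with marginals $\mu$ and $\nu$; minimizers are called optimal plans. The distance $W_2$ metrizes the weak-$\star$ topology (see Villani~\cite[Chapter~7]{Villani}).

It can be replaced by a Hilbertian distance, a standard device (see e.g.~\cite{SGFSL}). Take a sequence $(f_k)_{k\geq1}$ that is dense in the unit ball of $C(Z)$, and define on finite signed measures the inner product
\begin{equation}\label{inner}
\langle\mu,\nu\rangle=\sum_{k\geq1}2^{-k}\int f_k\dd\mu\int f_k\dd\nu .
\end{equation}
In $\Delta(Z)$, convergence for the associated norm means convergence of the integral of every $f_k$, that is, weak-$\star$ convergence. Two distances that define the same compact topology are uniformly equivalent. Hence this norm and $W_2$ give the same approachable sets.

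\subsection*{Kantorovich potentials}

The following is used only for $\widetilde{B}$-sets. For $\phi\in C(Z)$, let
\[\phi^*(z')=\min_{z\in Z}\big\{|z-z'|^2-\phi(z)\big\}\qquad\mbox{and}\qquad J_\phi(\mu,\nu)=\int\phi\dd\mu+\int\phi^*\dd\nu .\]
Note that $\phi^*\leq-\phi$ and that $\phi\mapsto\phi^*$ is 1-Lipschitz for the uniform norm. Fix $z_0\in Z$ and let $\Xi$ be the set of all $\phi$ with $\phi=\phi^{**}$ and $\phi(z_0)=0$. This set is closed, bounded and equi-Lipschitz, hence compact. Kantorovich duality~\cite[Chapters~1 and~2]{Villani} states that
\[W_2^2(\mu,\nu)=\max_{\phi\in\Xi}J_\phi(\mu,\nu).\]
Let $\Phi(\mu,\nu)$ be the set of maximizers. Since $J$ is jointly continuous, $\Phi$ has a closed graph.

Measures with full support are dense in $\Delta(Z)$, as one sees by mixing with a fixed such measure. They have the following known property (see Santambrogio~\cite[Proposition~7.18]{Santambrogio}, and Ford~\cite{Ford} for recent refinements). An elementary proof is given in the Appendix.

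\begin{lemma}\label{unique}
If $\nu$ has full support, then $\Phi(\mu,\nu)$ has a single element $\phi$. Moreover, if $(\mu_k,\nu_k)\to(\mu,\nu)$ and $\phi_k\in\Phi(\mu_k,\nu_k)$, then $\phi_k\to\phi$ uniformly.
\end{lemma}

\section{Equivalence between approachability and stability}\label{secstable}

Let $A$ and $B$ be as in (\ref{minimax}) and metrizable. Let $M$ be a compact convex subset, of diameter $D$, of a real inner product space, and let $g:A\times B\to M$ be continuous and affine in each variable. The players select $a_n\in A$ and $b_n\in B$, and $\overline{g}_n$ is the average of $g(a_1,b_1),\dots,g(a_n,b_n)$. Approachability is defined as before, for the distance $d$ given by the norm. By (\ref{inner}), this covers $\widetilde{\Gamma}$, with $M=\Delta(Z)$ and $g(\bx,\bxi)=\bx\otimes\bxi$.

\begin{definition}
A nonempty closed set $L\subset M$ is {\em stable} if
\[\forall e\in L,\ \forall b\in B,\ \forall t\in[0,1],\ \exists a\in A,\quad(1-t)e+t\,g(a,b)\in L.\]
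\end{definition}
By compactness, it is enough to check this for $0<t<1$.

\begin{proposition}\label{key}
A closed set $E\subset M$ is approachable if and only if it contains a stable set. In that case, a single strategy guarantees $d(\overline{g}_n,E)\leq D/\sqrt{n}$ for all $n\geq1$.
\end{proposition}
\textbf{Proof:} Let $L\subset E$ be stable. Player~1 maintains a point $e_n\in L$ and the error $S_n=n(\overline{g}_n-e_n)$, starting from any $e_0\in L$ and $S_0=0$. At stage $n$, he takes $(a^\circ,b^\circ)$ given by (\ref{minimax}) for $u=\langle S_{n-1},g\rangle$ and plays $a_n=a^\circ$. By stability, he can choose $a\in A$ such that
\[e_n:=\Big(1-\frac1n\Big)e_{n-1}+\frac1n\,g(a,b^\circ)\in L.\]
Then $S_n-S_{n-1}=g(a^\circ,b_n)-g(a,b^\circ)$. By (\ref{minimax}), this vector has a nonpositive inner product with $S_{n-1}$, so $\|S_n\|^2\leq\|S_{n-1}\|^2+D^2$. Hence $\|\overline{g}_n-e_n\|\leq D/\sqrt{n}$.

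\medskip

Conversely, let $E$ be approachable. For each $k\geq1$, take a strategy $\sigma_k$ and an integer $N_k\geq k$ associated with $\varepsilon=1/k$. Let $R_k$ be the set of all averages $\overline{g}_n$, with $n\geq N_k$, that can occur when Player~1 follows $\sigma_k$. The set
\[L=\bigcap_{K\geq1}\overline{\bigcup_{k\geq K}R_k}\]
is compact, nonempty and contained in $E$. Fix $e\in L$, $b\in B$ and $0<t<1$. Write $e=\lim r_j$, where $k_j\to\infty$ and $r_j$ is the average at a stage $n_j\geq N_{k_j}$ of some play of $\sigma_{k_j}$. Let Player~2 reproduce these $n_j$ stages and then repeat $b$ up to stage $m_j=\lceil n_j/(1-t)\rceil$. If $\alpha_j\in A$ is the mean action of Player~1 over the added stages, the new average is
\[\frac{n_j}{m_j}\,r_j+\Big(1-\frac{n_j}{m_j}\Big)g(\alpha_j,b)\in R_{k_j}.\]
Since $n_j\to\infty$, we have $n_j/m_j\to1-t$. So any cluster point $a$ of $(\alpha_j)$ satisfies $(1-t)e+t\,g(a,b)\in L$, and $L$ is stable. $\hfill\Box$

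\section{Approachability of convex sets}\label{secconvex}

\begin{theorem}\label{convex}
A closed convex set $C\subset M$ is approachable if and only if for every $b\in B$ there is $a\in A$ with $g(a,b)\in C$. In particular, a closed convex set $\widetilde{C}\subset\Delta(Z)$ is approachable in $\widetilde{\Gamma}$ if and only if
\[\forall\bxi\in\Delta(\Chi),\ \exists\bx\in\Delta(X),\quad\bx\otimes\bxi\in\widetilde{C}.\]
\end{theorem}
\textbf{Proof:} If the condition holds, then $C$ is stable by convexity, hence approachable. If $C$ is approachable, then it contains a stable set, and taking $t=1$ gives the condition. $\hfill\Box$

\section{Stability of $\widetilde{B}$-sets}\label{secB}

Perchet and Quincampoix~\cite[Definition~1]{PQ} transposed Blackwell's condition to measures as follows. We write $\Pi_L(\theta)$ for the set of points of $L$ that are nearest to $\theta$ for $W_2$.

\begin{definition}\label{defB}
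A nonempty closed set $L\subset\Delta(Z)$ is a $\widetilde{B}$-set if every $\theta\in\Delta(Z)\setminus L$ satisfies
\begin{equation}\label{B}
\exists e\in\Pi_L(\theta),\ \exists\phi\in\Phi(e,\theta),\ \exists\bx\in\Delta(X),\ \forall\bxi\in\Delta(\Chi),\quad\int\phi\dd(e-\bx\otimes\bxi)\leq0 .
\end{equation}
\end{definition}
Condition (\ref{B}) always holds when $\theta\in L$, with $e=\theta$ and $\phi=0$.

\begin{proposition}\label{same}
The $\widetilde{B}$-sets are exactly the stable sets of $\widetilde{\Gamma}$.
\end{proposition}
\textbf{Proof:} Let $L$ be stable. We adapt the first-order argument used for convex sets in \cite{PQ}. The measures $\theta$ that satisfy (\ref{B}) form a closed set, because $L$, $\Xi$ and $\Delta(X)$ are compact and $\Pi_L$ and $\Phi$ have closed graphs. We may thus assume that $\theta$ has full support. Take $e\in\Pi_L(\theta)$, let $\Phi(e,\theta)=\{\phi\}$, and fix $\bxi$. For $0<t<1$, choose $\bx_t$ such that $e_t=(1-t)e+t\,\bx_t\otimes\bxi\in L$, and choose $\phi_t\in\Phi(e_t,\theta)$. Then
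\[J_{\phi_t}(e,\theta)\leq W_2^2(e,\theta)\leq W_2^2(e_t,\theta)=J_{\phi_t}(e_t,\theta),\]
so $\int\phi_t\dd(e-\bx_t\otimes\bxi)\leq0$. As $t\to0$, Lemma~\ref{unique} gives $\int\phi\dd(e-\bx\otimes\bxi)\leq0$ for any cluster point $\bx$ of $(\bx_t)$. By (\ref{minimax}), $\bx$ can be chosen independently of $\bxi$, which proves (\ref{B}).

\medskip

Conversely, let $L$ be a $\widetilde{B}$-set. Fix $e_0\in L$, $\bxi\in\Delta(\Chi)$, $0<t<1$ and $\varepsilon>0$, and choose $\theta_0$ with full support such that $W_2^2(\theta_0,e_0)\leq\varepsilon$. The pairs $(s,\bx)\in[0,t]\times\Delta(X)$ such that
\begin{equation}\label{path}
W_2^2\big((1-s)\theta_0+s\,\bx\otimes\bxi,\,L\big)\leq\varepsilon
\end{equation}
form a compact set, which contains the pairs with $s=0$. Take such a pair with $s$ maximal. It suffices to show that $s=t$, since stability then follows by letting $\varepsilon\to0$ and taking a cluster point of the corresponding $\bx$.

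Suppose that $s<t$. The measure $\theta=(1-s)\theta_0+s\,\bx\otimes\bxi$ has full support. Let $e$, $\phi$ and $\bx'$ be given by (\ref{B}) at $\theta$. For $0<h<1$, put $\nu_h=(1-h)\theta+h\,\bx'\otimes\bxi$ and choose $\phi_h\in\Phi(e,\nu_h)$. Since $J_{\phi_h}(e,\theta)\leq W_2^2(e,\theta)\leq\varepsilon$,
\[W_2^2(\nu_h,L)\leq J_{\phi_h}(e,\nu_h)\leq(1-h)\varepsilon+h\,J_{\phi_h}(e,\bx'\otimes\bxi).\]
By Lemma~\ref{unique}, the inequality $\phi^*\leq-\phi$ and (\ref{B}),
\[\lim_{h\to0}J_{\phi_h}(e,\bx'\otimes\bxi)=J_\phi(e,\bx'\otimes\bxi)\leq\int\phi\dd(e-\bx'\otimes\bxi)\leq0 .\]
So $W_2^2(\nu_h,L)\leq\varepsilon$ for small $h$. But $\nu_h=(1-s')\theta_0+s'\,\bx''\otimes\bxi$, where $s'=s+h(1-s)$ and $\bx''$ is a convex combination of $\bx$ and $\bx'$. For small $h$, the pair $(s',\bx'')$ thus satisfies (\ref{path}) with $s<s'\leq t$, a contradiction. $\hfill\Box$

\bigskip

Propositions~\ref{key} and~\ref{same} together give the general characterization.

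\begin{theorem}\label{general}
A closed subset of $\Delta(Z)$ is approachable in $\widetilde{\Gamma}$ if and only if it contains a $\widetilde{B}$-set.
\end{theorem}

\section{Displacement approachability}\label{secdisp}

A displacement interpolation between two measures is the image of an optimal plan under $(z,z')\mapsto(1-t)z+tz'$, with $t\in[0,1]$. A set is displacement convex if it contains all such interpolations between its elements. In the second game $\widehat{\Gamma}$ of \cite{PQ}, the players select the two components of $z_n=(x_n,y_n)\in X\times\Chi$, and the outcomes $\delta_{z_n}$ are averaged by displacement interpolation. The resulting average is $\delta_{\overline{z}_n}$, and it replaces $\overline{\theta}_n$ in the definition of approachability. In this section, $D$ is the diameter of $Z$.

\begin{definition}
A nonempty closed set $\widehat{L}\subset\Delta(Z)$ is a $\widehat{B}$-set if, for every $\theta\notin\widehat{L}$, one can find $e\in\Pi_{\widehat{L}}(\theta)$, an optimal plan $\gamma$ from $e$ to $\theta$, and $x=x(\theta)\in X$ such that
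\begin{equation}\label{hatB}
\int(z-z')\cdot\big(z-(x,y)\big)\dd\gamma(z,z')\leq0,\qquad\forall y\in\Chi .
\end{equation}
\end{definition}
This is \cite[Definition~3]{PQ}, with the product in $L^2(e)$ written out for the normal associated with $\theta$. When $\theta\in\widehat{L}$, inequality (\ref{hatB}) holds with $e=\theta$ and any $x(\theta)$. The next statement gathers Theorems~4 and~5 of \cite{PQ}.

\begin{theorem}
Let $\widehat{E}\subset\Delta(Z)$ be closed.
\begin{enumerate}
\item[i)] If $\widehat{E}$ is a $\widehat{B}$-set, then playing $x_{n+1}=x(\delta_{\overline{z}_n})$ guarantees $W_2(\delta_{\overline{z}_n},\widehat{E})\leq D/\sqrt{n}$.
\item[ii)] $\widehat{E}$ is approachable in $\widehat{\Gamma}$ if and only if it contains a $\widehat{B}$-set.
\item[iii)] If $\widehat{E}$ is displacement convex, then it is approachable in $\widehat{\Gamma}$ if and only if for every $y\in\Chi$ there is $x\in X$ with $\delta_{(x,y)}\in\widehat{E}$.
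\end{enumerate}
\end{theorem}
\textbf{Proof:} Point i) is Blackwell's computation, as in \cite{PQ}. Let $w_n=W_2(\delta_{\overline{z}_n},\widehat{E})$, so that $w_1\leq D$. With $e$ given by (\ref{hatB}) at $\delta_{\overline{z}_n}$,
\[(n+1)^2w_{n+1}^2\leq\int\big|n(z-\overline{z}_n)+(z-z_{n+1})\big|^2\dd e(z)\leq n^2w_n^2+D^2 ,\]
and the bound follows by induction.

The continuous function $z\mapsto W_2(\delta_z,\widehat{E})$ vanishes exactly on $F=\{z\in Z;\ \delta_z\in\widehat{E}\}$. By compactness of $Z$, the set $\widehat{E}$ is therefore approachable in $\widehat{\Gamma}$ if and only if $F$ is approachable in the game of Section~\ref{secstable} with $g(x,y)=(x,y)$. If $\widehat{E}$ is displacement convex, then $F$ is convex, so iii) follows from Theorem~\ref{convex}.

Sufficiency in ii) follows from i). For necessity, Proposition~\ref{key} gives a stable set $L\subset F$, and we claim that $\widehat{L}=\{\delta_z;\ z\in L\}$ is a $\widehat{B}$-set. Let $\theta$ have barycenter $m$ and let $p$ be a point of $L$ nearest to $m$. Since $W_2^2(\delta_z,\theta)-|z-m|^2$ does not depend on $z$, we have $\delta_p\in\Pi_{\widehat{L}}(\theta)$. For $e=\delta_p$, the integral in (\ref{hatB}) is $u(x,y)=(p-m)\cdot(p-(x,y))$. Given $y$ and $0<t<1$, stability provides $x_t$ such that
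\[|p-m|^2\leq\big|(1-t)p+t(x_t,y)-m\big|^2\leq|p-m|^2-2t\,u(x_t,y)+t^2D^2 .\]
Letting $t\to0$ gives $\min_xu(x,y)\leq0$ for every $y$, and (\ref{minimax}) yields (\ref{hatB}). $\hfill\Box$

\section*{Concluding remarks}

Proposition~\ref{key} and Theorem~\ref{convex} apply to $\widetilde{\Gamma}$ for arbitrary nonempty compact metric spaces $X$ and $\Chi$. For Theorem~\ref{general}, their convexity is used only in Lemma~\ref{unique}, and their interiors may be empty.

\medskip

Definition~1 of \cite{PQ} also offers a rewording of Definition~\ref{defB}, in which a suitable $\bx$ must exist for {\em every} $\theta$, {\em every} $e\in\Pi_L(\theta)$ and {\em every} $\phi\in\Phi(e,\theta)$. This condition implies (\ref{B}), so it is sufficient for approachability. However, an approachable set need not contain a set that satisfies it. Theorem~\ref{general} must therefore be read with (\ref{B}), as in the proofs of \cite{PQ}.

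Indeed, let $X=\Chi=[0,1]$ and $z_0=(0,0)$. The set $L=\{\delta_0\otimes\bxi;\ \bxi\in\Delta(\Chi)\}$ is stable and has no other stable subset (take $t=1$). The measure $e=\delta_{(0,0)}$ is the projection of $\theta=\delta_{(1,0)}$ on $L$. The function $\phi(z)=|z-(1,1)|^2-2$ belongs to $\Xi$, and $\phi^*(1,0)=1$, so $\phi\in\Phi(e,\theta)$. Yet $\int\phi\dd(e-\bx\otimes\delta_1)\geq1$ for every $\bx$.

\appendix

\section{Proof of Lemma \ref{unique}}

We use the classical telescoping argument by which a convex function is recovered from its subgradients (compare~\cite[Section~24]{Rockafellar}).

Let $\gamma$ be an optimal plan from $\mu$ to $\nu$. The projection of its support on the second factor is compact and has $\nu$-measure one, so it is all of $Z$. For each $z\in Z$, choose $T(z)$ such that $(T(z),z)$ is in the support of $\gamma$. If $\phi\in\Phi(\mu,\nu)$, the continuous nonnegative function $|w-z|^2-\phi(w)-\phi^*(z)$ has zero $\gamma$-integral, so it vanishes on this support. Hence
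\[\phi^*(z')-\phi^*(z)\leq|T(z)-z'|^2-|T(z)-z|^2,\qquad\forall z,z'\in Z .\]
Take $\phi_1,\phi_2\in\Phi(\mu,\nu)$ and put $v=\phi_1^*-\phi_2^*$. Write this inequality for $\phi_1$, write it for $\phi_2$ with $z$ and $z'$ exchanged, and add:
\[v(z')-v(z)\leq2\big(T(z')-T(z)\big)\cdot(z'-z).\]
Now cut the segment $[z,z']\subset Z$ into $m$ equal pieces and apply the last inequality to each of them. Both sides telescope, and
\[v(z')-v(z)\leq\frac2m\big(T(z')-T(z)\big)\cdot(z'-z).\]
Letting $m\to\infty$ gives $v(z')\leq v(z)$ for all $z,z'$, so $v$ is constant. Then $\phi_1-\phi_2=\phi_1^{**}-\phi_2^{**}$ is constant too, and it vanishes at $z_0$.

The second assertion follows because $\Xi$ is compact and $\Phi$ has a closed graph. $\hfill\Box$

\end{document}
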